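\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ses}{Ses}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
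\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Boundedness along fibrations in characteristic $p$]{On the boundedness of Fano varieties along fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal Fano variety of dimension $n$, with arbitrary singularities, over a perfect field of characteristic $p>0$. We prove that $X$ has a rational fibration whose reduced geometric generic fiber is positive dimensional, has anti-canonical degree at most $C(n)$, and is birational to a projective variety of degree at most $C(n)$. The constant is explicit and independent of $p$. The birational statement holds whenever $K_X$ is not pseudo-effective, and also whenever $K_X$ is big and $|2K_X|$ is not birational. We further bound the volumes of $\ve$-lc log Calabi--Yau fibrations in curves or in geometrically integral surfaces, over a base of any dimension, in terms of the degree of the base.
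\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In characteristic $0$, the minimal model program \cite{BCHM10} and Birkar's boundedness theorem \cite{Bir19,Bir21} together show that a variety whose canonical class is not pseudo-effective is birationally fibered by members of a bounded family. Both ingredients rely on resolution of singularities and on vanishing theorems. In positive characteristic, the boundedness half of this picture is the following conjecture of Borisov, Alexeev and Borisov.

\begin{conjecture}[BAB and Weak-BAB]\label{con:bab}
Fix $n$ and $\ve>0$. The projective $n$-folds $X$ that carry an $\ve$-lc boundary $\Delta$ with $-(K_X+\Delta)$ ample form a bounded family. In particular (the weak form), the numbers $\vol(-K_X)$ are bounded above.
\end{conjecture}

Alexeev \cite{Ale94} settled the case of surfaces. Geometrically integral del Pezzo surfaces over imperfect fields were treated by Bernasconi and Martin \cite{BM24} and by Bhutani and S.~Das \cite{BD26}. For $3$-folds in characteristic $p>5$, O.~Das \cite{Das18} bounded $\vol(-K_X)$ for klt Calabi--Yau pairs with DCC coefficients, following \cite{HMX14}; his paper is our starting point. Zhuang \cite{Zhu17} studied Fano $3$-folds with large Seshadri constants, and Sato \cite{Sat24} studied those of fixed Gorenstein index. Recently J.~Liu and X.~Jiang proved Conjecture \ref{con:bab} for $3$-folds in large characteristic; see \cite{JiaX26} and the references there.

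These results concern dimension at most $3$. Our first theorem holds in every dimension and every positive characteristic, and it makes no assumption on the singularities. Put
\[
C(n)=5^n(17n+18)^{n2^n}.
\]
By a \emph{fibration} we mean a dominant rational map $f:X\dashrightarrow Z$ with $\dim Z<\dim X$ whose geometric generic fiber is irreducible. The base may be a point. The \emph{reduced fiber} of $f$ is the closure $F$ of the geometric generic fiber in the corresponding base change of $X$, with its reduced structure.

\begin{theorem}\label{thm:fano}
Let $X$ be a normal, geometrically integral, projective variety of dimension $n\geq1$ over a perfect field of characteristic $p>0$. If $-K_X$ is big, then $X$ has a fibration whose reduced fiber $F$ satisfies:
\begin{enumerate}
\item $F$ is birational to a projective variety of degree at most $C(n)$;
\item the restricted volume $\vol_{X|F}(-K_X)$ is at most $C(n)$.
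\end{enumerate}
If $-K_X$ is ample, then (2) says that $(-K_X)^{\dim F}\cdot F\leq C(n)$.
\end{theorem}

So the volume bound and birational boundedness predicted by Conjecture \ref{con:bab} always hold along the fibers of a fibration. When its base is a point, they hold for $X$ itself. At this level of generality the fibration cannot be avoided, since $\PP(1,1,N)$ has anti-canonical volume $(N+2)^2/N$.

Theorem \ref{thm:fano} is a special case of a theorem of Reider type for Weil divisors, which need not be nef or $\Q$-Cartier.

\begin{theorem}\label{thm:adjoint}
Let $X$ be a normal, geometrically integral, projective variety of dimension $n\geq1$ over a perfect field of characteristic $p>0$. Let $L$ be a big Weil divisor such that $L-K_X$ is pseudo-effective. If $|K_X+L|$ does not define a birational map, then $X$ has a fibration whose reduced fiber $F$ is birational to a projective variety of degree at most $C(n)$ and satisfies $\vol_{X|F}(L)\leq C(n)$.
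\end{theorem}

\begin{corollary}\label{cor:structure}
Let $X$ be a variety as in Theorem \ref{thm:adjoint}. Suppose that
\begin{enumerate}
\item $K_X$ is not pseudo-effective, or
\item $K_X$ is big and $|2K_X|$ does not define a birational map.
\end{enumerate}
Then $X$ has a fibration whose reduced fiber is birational to a projective variety of degree at most $C(n)$.
\end{corollary}

Part (1) is a characteristic $p$ form of the structure theorem recalled at the start. Its proof uses neither the minimal model program nor resolution of singularities.

The role of the $\ve$-lc condition is to control the volume in the directions of the base. We obtain this control for morphisms of relative dimension at most $2$. In characteristic $0$, bounds of this kind are due to C.~Jiang \cite{JiaC21} and Birkar \cite{Bir24}; see also \cite{BDY26}.

\begin{theorem}\label{thm:base}
Fix $n$ and $\ve>0$. There is a constant $C'(n,\ve)$ with the following property. Let $f:X\to Z$ be a contraction of normal projective varieties over an algebraically closed field of characteristic $p>0$, with $\dim X=n$ and $\dim Z=d\geq1$. Let $A$ be very ample on $Z$, and let $\Delta\geq0$ be a $\Q$-divisor on $X$. Assume that
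\begin{enumerate}
\item the generic fiber of $f$ is a curve or a geometrically integral surface,
\item $K_X+\Delta\sim_\Q f^*N$ for a $\Q$-Cartier $\Q$-divisor $N$ with $A-N$ ample, and
\item $(X,\Delta)$ is $\ve$-lc over the generic point of $Z$.
\end{enumerate}
Then $\vol(\Delta+f^*A)\leq C'(n,\ve)\,A^d$. In particular, if $K_X+\Delta\sim_\Q0$, then $\vol(-K_X)\leq C'(n,\ve)\,A^d$.
\end{theorem}

\begin{remark}
These results fall short of Conjecture \ref{con:bab}, even in its weak form. The fibration of Theorem \ref{thm:fano} need not be a morphism, its fibers may have any dimension, and we do not bound its base. So Theorem \ref{thm:base} does not apply to it in general. We also do not claim that $F$ is Fano, and we do not bound the multiplicity of the geometric generic fiber.
\end{remark}

\textbf{Idea of the Proof of Theorem \ref{thm:adjoint}.} In characteristic $0$, a gap in the local positivity of a divisor produces a fibration. This goes back to Ein, K\"uchle and Lazarsfeld \cite{EKL95}, Nakamaye \cite{Nak03}, and Hwang and Keum \cite{HK03}; compare also \cite{McK02}. Those arguments use differentiation in families or generic smoothness, which inseparability obstructs in characteristic $p$.

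We use instead a relation that is transitive up to constants by its definition: $y$ is related to $x$ if every divisor in a fixed class that is very singular at $x$ is also very singular at $y$. The classes of this relation are the fibers. The relation controls only multiplicities. We pass from multiplicities to actual base loci by taking Frobenius roots, in the sense of \cite{BMS08}, combined with the jet argument of Musta\c{t}\u{a} and Schwede \cite{MS14}. If a class were a point, then the moving Seshadri constant of $L$ would be larger than itself. If a class had large degree, then a dimension count would cut it down.

Theorem \ref{thm:base} follows the strategy of \cite{JiaC21}. The connectedness theorem used there is replaced by a short argument with the Cartier operator (Proposition \ref{pro:pencil}).

\section{Preliminaries}
All fields have characteristic $p>0$, and $q=p^e$ denotes a power of $p$. We use the terminology of \cite{Kol13} for singularities of pairs. We write $a(E,\Delta)$ for the \emph{log} discrepancy of a divisor $E$ over $X$ with respect to $(X,\Delta)$. Thus $\ve$-lc means $a(E,\Delta)\geq\ve$ for all $E$.

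\subsection{Divisors and volumes}
Let $X$ be a normal projective variety. For a Weil $\Q$-divisor $D$, let $|D|_\Q$ be the set of effective $\Q$-divisors that are $\Q$-linearly equivalent to $D$. We call $D$ \emph{big} if $D\sim_\Q A+E$ with $A$ ample and $E\geq0$. We call it \emph{pseudo-effective} if $D+A$ is big for every ample $\Q$-divisor $A$.

If $L$ and $G$ are Weil divisors and $L$ is big, then
\begin{equation}\label{eqn:nonvanishing}
H^0(X,G+NL)\neq0\quad\text{for all }N\gg0.
\end{equation}
To see this, write $cL\sim A+E$ with $A$ ample Cartier and $E\geq 0$, and twist the finitely many sheaves $\cO_X(G+iL)$, $0\leq i<c$, by large multiples of $A$.

\begin{definition}
Let $F\subseteq X$ be a subvariety of dimension $r$ that meets the regular locus $X_\reg$. For a Weil divisor $L$, let $h^0(X|F,L)$ be the dimension of the image of $H^0(X,L)$ under restriction to $F\cap X_\reg$. The \emph{restricted volume} is
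\[
\vol_{X|F}(L)=\limsup_{N\to\infty}\frac{r!\,h^0(X|F,NL)}{N^r}.
\]
It equals $\vol(L)$ if $F=X$, and $L^r\cdot F$ if $L$ is $\Q$-Cartier and ample.
\end{definition}

\subsection{The trace of Frobenius}
Let $X$ be a normal variety of dimension $n$ over an algebraically closed field. The $e$-th iterate of the Cartier operator acts on rational $n$-forms. It fixes every form $d\log x_1\wedge\dots\wedge d\log x_n$. For every Weil divisor $D$ it induces a map
\[
\Tr:\mathrm{Fr}^e_*\cO_X(K_X+qD)\longrightarrow\cO_X(K_X+D).
\]
In local coordinates $x_1,\dots,x_n$ at a smooth point with maximal ideal $\fm$, this map sends $\sum_{0\leq\alpha_i<q}g_\alpha^qx^\alpha$ to $g_{(q-1,\dots,q-1)}$. Hence, at such a point:
\begin{enumerate}
\item[(T1)] $\Tr$ is surjective;
\item[(T2)] if $g\notin\fm^q$, then $\Tr(gh)$ is a unit for some $h$;
\item[(T3)] $\Tr(\fm^{(j+n-1)q})\subseteq\fm^j$, because $\fm^{(j+n-1)q}\subseteq(\fm^j)^{[q]}$.
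\end{enumerate}

\subsection{Moving Seshadri constants}
Let the ground field be algebraically closed. For an ample $\Q$-divisor $P$ and a smooth point $x$, write
\[
\Ses(P,x)=\inf_{C\ni x}\frac{P\cdot C}{\mult_xC}
\]
for the Seshadri constant. For rational $\sigma>0$, the condition $\Ses(P,x)>\sigma$ is open in $x$, since it is an ampleness condition on the blow-up at $x$. We use the following version of the moving Seshadri constant; see \cite{Mur19} for the usual one.

\begin{definition}
Let $L$ be a big Weil $\Q$-divisor on a normal projective variety $X$. Define $s(L)$ to be the supremum of $\Ses(P,x)$ over the following data:
\begin{itemize}
\item a projective birational morphism $\pi:X'\to X$ with $X'$ normal;
\item an ample $\Q$-divisor $P$ on $X'$ with $|L-\pi_*P|_\Q\neq\emptyset$;
\item a smooth point $x\in X'$.
\end{itemize}
\end{definition}

We have $0<s(L)<\infty$, since $\Ses(P,x)^n\leq P^n\leq\vol(L)$. Moreover $s(cL)=c\,s(L)$ for rational $c>0$, and $s(L)\leq s(L')$ whenever $|L'-L|_\Q\neq\emptyset$.

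\section{Lemmas and Propositions}
In this section $X$ is a normal projective variety of dimension $n\geq1$ over an algebraically closed field, and points are closed points.

\begin{lemma}\label{lem:isolated}
Let $B$ be a big Weil divisor and $V\subseteq H^0(X,B)$ a subspace. Suppose that a smooth point $x$ is isolated in the base locus of $V$, and that all members of $V$ vanish to order at least $j\geq1$ at $x$. Then $s(B)\geq j$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subseteq\cO_X(B)$ be the coherent subsheaf that is generated by $V$ away from $x$ and equals $\cO_X(B)$ near $x$. Let $\pi:X'\to X$ be its normalized blow-up, which is an isomorphism near $x$. Write $\mathcal F\cdot\cO_{X'}=\cO_{X'}(P_0)$. Then $B-\pi_*P_0$ is linearly equivalent to an effective divisor, and $V$ generates $\cO_{X'}(P_0)$ away from $x$.

For every curve $C\subseteq X'$, some member of $V$ is therefore nonzero on $C$. This gives $P_0\cdot C\geq j\mult_xC\geq0$. Let $A'$ be ample on $X'$, and choose $c$ with $|cB-\pi_*A'|_\Q\neq\emptyset$. For rational $\delta>0$, the divisor $P_0+\delta A'$ is ample with Seshadri constant at least $j$ at $x$. So $(1+c\delta)s(B)\geq j$. Now let $\delta\to0$.
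\end{proof}

\begin{lemma}\label{lem:jets}
Let $L$ be a big Weil divisor and let $0<\sigma<s(L)$. There is a dense open set $U\subseteq X_\reg$ such that, for distinct $x,y\in U$ and all $N\gg0$, the evaluation map
\[
H^0(X,K_X+NL)\longrightarrow\cO_x/\fm_x^{\lceil\sigma N/2\rceil}\oplus\cO_y/\fm_y^{\lceil\sigma N/2\rceil}
\]
is surjective.
\end{lemma}

\begin{proof}
Choose rational numbers $\sigma<\sigma_1<\sigma_2<s(L)$. Choose $\pi:X'\to X$, an ample $P$ and $E\geq0$ with $L\sim_\Q\pi_*P+E$, such that $\Ses(P,\cdot)>\sigma_2$ on a dense open set. Let $U\subseteq X_\reg$ be a dense open set on which this holds, over which $\pi$ is an isomorphism, and which misses $E$.

Blow up distinct points $x,y\in U$ in $X'$, with exceptional divisors $E_x,E_y$. The divisors $P-\sigma_2E_x$ and $P-\sigma_2E_y$ are nef, and $P-\delta(E_x+E_y)$ is ample for small $\delta>0$. By convexity, $P-\frac{\sigma_1}{2}(E_x+E_y)$ is ample.

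Fix $l_0$ such that $l_0P$ is Cartier, $l_0\sigma_1/2\in\Z$, and $l_0L\sim l_0\pi_*P+l_0E$. By Serre vanishing, for all large multiples $l$ of $l_0$ the sections of $lP$ surject onto $\cO_x/\fm_x^{l\sigma_1/2}\oplus\cO_y/\fm_y^{l\sigma_1/2}$. Hence so do the sections of $lL$.

By \eqref{eqn:nonvanishing}, each residue class modulo $l_0$ contains an integer $N_i$ for which $K_X+N_iL$ has a nonzero section. Remove the zeros of these finitely many sections from $U$. Multiplying by them proves the lemma, because $\sigma<\sigma_1$.
\end{proof}

Part (1) of the next proposition is the argument of \cite{MS14}. Part (2) turns information about multiplicities into information about base loci.

\begin{proposition}\label{pro:roots}
Let $L$, $\sigma$ and $U$ be as in Lemma \ref{lem:jets}, and let $a$ be an integer with $a\sigma>2n+2$.
\begin{enumerate}
\item For every integer $a'\geq a$, the system $|K_X+a'L|$ has no base point on $U$, and it separates points and tangent vectors of $U$. In particular it maps every subvariety that meets $U$ birationally onto its image.
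\item Let $b\geq1$ and $j>n$ be integers, let $D_1,\dots,D_l\in|bL|_\Q$, and let $w\in U$. Put $\mu(y)=\min_i\mult_yD_i$. There are a subspace $V\subseteq H^0(X,K_X+(a+b)L)$ and a neighborhood $U'\subseteq U$ of $w$ such that:
\begin{enumerate}
\item if $y\in U'$ and $\mu(y)<1$, then $y$ is not a base point of $V$;
\item if $y\in U$ and $\mu(y)\geq j$, then every member of $V$ vanishes to order at least $j-n$ at $y$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x,y\in U$ be distinct. For $q\gg0$, the sections of $K_X+qa'L$ surject onto $\cO_x/\fm_x^{(n+1)q}\oplus\cO_y/\fm_y^{(n+1)q}$. By (T1) and (T3), their traces surject onto $\cO_x/\fm_x^2\oplus\cO_y/\fm_y^2$. For the last assertion, an injective unramified morphism from a variety is birational onto its image.

(2) Choose $c$ such that each $cD_i$ is the divisor of a section $f_i\in H^0(X,cbL)$. For $q\gg0$ put $u=\lfloor q/c\rfloor$ and $N=q(a+b)-ucb$, so that $N\geq qa$. Let $V$ be spanned by the sections
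\[
\Tr(f_i^uh),\qquad 1\leq i\leq l,\quad h\in H^0(X,K_X+NL).
\]
By Lemma \ref{lem:jets}, the sections $h$ surject onto $\cO_w/\fm_w^{nq}$, and hence onto $\cO_w/\fm_w^{[q]}$. By Nakayama's lemma they generate $\mathrm{Fr}^e_*\cO_X(K_X+NL)$ on a neighborhood $U'\subseteq U$ of $w$.

If $y\in U'$ and $\mult_yD_i<1$, then $f_i^u\notin\fm_y^q$. So (T2) gives (a). If $\mu(y)\geq j$ and $q\geq cj$, then every $f_i^u$ vanishes at $y$ to order at least $(q-c)j\geq(j-1)q$. So (T3) gives (b).
\end{proof}

\section{Fibrations defined by multiplicities}
Let $X$ be a normal, geometrically integral, projective variety of dimension $n$ over a perfect field $k$, and let $M$ be a big divisor on $X$. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. In this section, points, subvarieties and $|M|_\Q$ refer to the normal variety $X_\Omega$.

A point is \emph{generic} if it lies over the generic point of $X$. The group $\Aut(\Omega/k)$ acts transitively on generic points. If a subvariety of $X_\Omega$ dominates $X$, then the generic points of $X$ lying on it are dense in it. This applies to every subvariety that contains a generic point.

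\begin{definition}
For a smooth point $x$ and $t\geq1$, let $\Gamma_t(x)$ be the set of smooth points $y$ such that
\[
1+\mult_xD\leq t\,(1+\mult_yD)\qquad\text{for all }D\in|M|_\Q.
\]
\end{definition}

The set $\Gamma_t(x)$ contains $x$ and increases with $t$. It is closed in the smooth locus, by upper semicontinuity of multiplicity. Directly from the definition,
\begin{equation}\label{eqn:transitive}
y\in\Gamma_t(x)\quad\Longrightarrow\quad\Gamma_t(y)\subseteq\Gamma_{t^2}(x).
\end{equation}
The construction commutes with $\Aut(\Omega/k)$. So the local dimension $r(t)=\dim_x\Gamma_t(x)$ is the same for all generic points $x$.

\begin{lemma}\label{lem:fibration}
Suppose that $r(t)=r(t^2)=r$.
\begin{enumerate}
\item For generic $x$, exactly one irreducible component of $\Gamma_t(x)$ passes through $x$. It is also a component of $\Gamma_{t^2}(x)$. We denote its closure by $F_x$.
\item If $r>0$, there is a fibration $f:X\dashrightarrow Z$ over $k$ whose reduced fiber over $f(x)$ is $F_x$, for every generic $x$.
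\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be an $r$-dimensional component of $\Gamma_t(x)$ through $x$. Since $r(t^2)=r$, it is a component of $\Gamma_{t^2}(x)$. Let $y\in\Gamma$ be a generic point of $X$ that lies on no other component of $\Gamma_{t^2}(x)$. Such points are dense in $\Gamma$.

By \eqref{eqn:transitive}, we have $\Gamma_t(y)\subseteq\Gamma$ near $y$. Since $\dim_y\Gamma_t(y)=r$, the two sets agree near $y$. So $\Gamma_t(y)$ has exactly one component through $y$. By conjugation the same holds at every generic point, which proves (1). We have also shown that
\begin{equation}\label{eqn:constant}
F_y=F_x\quad\text{for a dense set of generic points }y\in F_x.
\end{equation}

The point $[F_x]$ of the Hilbert scheme of $X$ is fixed by $\Aut(\Omega/k(x))$. So it is defined over a finite purely inseparable extension of $k(x)$. Embed the relevant Hilbert scheme in a projective space over $k$, and raise the coordinates of $[F_x]$ to a large power $q$. This gives a $k(x)$-point, that is, a rational map $f$ on $X$. Let $Z$ be the closure of its image. For generic $y$ and $y'$, we have $f(y)=f(y')$ if and only if $F_y=F_{y'}$.

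The fiber of $f$ over $f(x)$ is the geometric generic fiber. Each of its components dominates $X$, so generic points are dense in it. Every generic point $y$ of this fiber satisfies $y\in F_y=F_x$. Conversely, by \eqref{eqn:constant} the fiber contains a dense subset of $F_x$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:separation}
Let $U$ be an open set of smooth points that misses some $D_0\in|M|_\Q$. Let $x$ be a smooth point with $U\not\subseteq\Gamma_{t^2}(x)$. Then there are $D_1,\dots,D_l\in|M|_\Q$ such that $\mu(y)=\min_i\mult_yD_i$ satisfies
\[
\mu<1\ \text{ on }U\setminus\Gamma_{t^2}(x),\qquad\mu\geq t-1\ \text{ on }\Gamma_t(x).
\]
\end{lemma}

\begin{proof}
Let $y\in U\setminus\Gamma_{t^2}(x)$. Choose $D\in|M|_\Q$ with $1+\mult_xD>t^2(1+\mult_yD)$. For every $z\in\Gamma_t(x)$ we then have
\[
1+\mult_zD>t\,(1+\mult_yD).
\]
Put $\lambda=(1+\mult_yD)^{-1}$ and $D'=\lambda D+(1-\lambda)D_0$. Then $\mult_yD'<1$, and $\mult_zD'>t-\lambda\geq t-1$. The condition $\mult_yD'<1$ is open in $y$, so finitely many such divisors suffice.
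\end{proof}

\section{Log canonical thresholds on generic fibers}
The results of this section are needed only for Theorem \ref{thm:base}. We use the minimal model program for excellent surfaces \cite{Tan18} and the following theorem.

\begin{theorem}[\cite{BM24,BD26}]\label{thm:del-pezzo}
For every $\ve>0$, the geometrically integral $\ve$-klt del Pezzo surfaces over fields of positive characteristic form a bounded family over $\Spec\Z$.
\end{theorem}

\begin{proposition}\label{pro:threshold}
For every rational $0<\ve\leq1$ there is a rational number $0<\alpha<1$ with the following property. Let $S$ be a normal projective curve, or a geometrically integral normal projective surface, over a field $\kappa=H^0(S,\cO_S)$. Let $(S,\Delta)$ be an $\ve$-lc pair with $K_S+\Delta\sim_\Q0$. Then $(S,(1-\alpha)\Delta+\alpha D)$ is lc for every $D\in|\Delta|_\Q$, and $\vol(\Delta)\leq4/\alpha^2$.
\end{proposition}

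\begin{proof}
On a curve, $\deg_\kappa D=-\deg_\kappa K_S\leq2$. So any $\alpha\leq\ve/2$ works.

Let $S$ be a surface, let $\alpha\leq1/4$, and put $\Delta_u=(1-u)\Delta+uD$. Suppose that $(S,\Delta_\alpha)$ is not lc. We will bound $\alpha$ from below in terms of $\ve$.

On a log resolution we find a rational $0<u<\alpha$ and a divisor $E$ such that $(S,\Delta_u)$ is $\ve/2$-lc and $a(E,\Delta_u)=\ve/2$. From
\[
a(E,\Delta_u)=(1-u)\,a(E,\Delta)+u\,a(E,D)
\]
we get $a(E,D)\leq-\ve/(4\alpha)$. Let $S'\to S$ extract only $E$; it is the identity if $E$ lies on $S$. The crepant pull-backs $\Delta_u'$ and $D'$ are effective, and $D'\geq\frac{\ve}{4\alpha}E$.

Run a minimal model program for
\[
K_{S'}+\Delta'_u-(1-\ve/2)E\ \sim_\Q\ -(1-\ve/2)E.
\]
Every step is $E$-positive, so $E$ is not contracted. The program ends with a Mori fiber space $T\to C$ on which the image $E_T$ of $E$ is relatively ample. Every step is crepant for $K_{S'}+\Delta'_u\sim_\Q0$, so $T$ is $\ve/2$-lc. Pushing $D'$ forward gives
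\[
-K_T\sim_\Q D_T\geq\frac{\ve}{4\alpha}E_T.
\]

If $C$ is a curve, we take degrees on the generic fiber and get $\ve/(4\alpha)\leq2$. If $C$ is a point, then $T$ is a geometrically integral $\ve/3$-klt del Pezzo surface. By Theorem \ref{thm:del-pezzo}, $T_{\bar\kappa}$ has a very ample divisor $H$ whose Hilbert polynomial lies in a finite set depending only on $\ve$. By Riemann--Roch, $-K_T\cdot H\leq c(\ve)$ for some constant $c(\ve)$. As $E_T\cdot H\geq1$, we get $\ve/(4\alpha)\leq c(\ve)$. Both cases are impossible when $\alpha$ is small in terms of $\ve$.

For the volume bound we may replace $\kappa$ by its separable closure, which preserves the hypotheses. Then $S$ has a smooth rational point. If $\vol(\Delta)>4/\alpha^2$, some $D\in|\Delta|_\Q$ has multiplicity greater than $2/\alpha$ at that point. This contradicts the first assertion.
\end{proof}

In characteristic $0$, a statement like the next one is deduced from the connectedness theorem. Here the generic fiber need not be $F$-pure or geometrically normal.

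\begin{proposition}\label{pro:pencil}
Let $k'$ be a finitely generated extension of an algebraically closed field $k$. Let $Y$ be a normal projective variety over $k'$, and let $g:Y\to\PP^1_{k'}$ be a surjective morphism whose generic fiber $S$ has dimension $1$ or $2$. Put $P=g^*(\infty)$. Suppose that $-K_S$ is big, and that $\Theta\geq0$ is a $\Q$-divisor with
\[
K_Y+\Theta\sim_\Q-cP
\]
for some rational $c>2$. Then $(S,\Theta|_S)$ is not lc.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the function field of $Y$, let $\nu$ be its transcendence degree over $k$, and write $\kappa=k'(\tau)$ for the function field of $\PP^1_{k'}$. Since $Y$ is a localization of a normal $k$-variety, we may compute canonical divisors with rational $\nu$-forms over $k$, and we may use the trace maps on $Y$. We regard
\[
R_m=H^0(S,-mK_S)
\]
as a subspace of $(\Omega^\nu_{\mathcal K/k})^{\otimes(-m)}$. A \emph{logarithmic form} means a nonzero form $d\log x_1\wedge\dots\wedge d\log x_\nu$.

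\emph{Step 1: a filtration.} For $m\geq1$ and $0\neq v\in R_m$, put
\[
\delta(v)=\max\{j\in\Z\mid v\text{ lies in the $\kappa$-span of }H^0(Y,-mK_Y-jP)\}.
\]
Put also $\delta(0)=+\infty$. Intersecting with a power of an ample divisor shows that $\delta(v)/m$ is bounded above for $v\neq0$. The function $\delta$ is invariant under $\kappa^*$, and it satisfies
\[
\delta(v+v')\geq\min\{\delta(v),\delta(v')\},\qquad\delta(vv')\geq\delta(v)+\delta(v').
\]
So for $v\neq 0$ the limit $\bar\delta(v)=\lim_l\delta(v^l)/l$ exists, is finite, and is at least $\delta(v)$.

\emph{Step 2: multiplication by logarithmic forms.} We claim that if $\eta$ is a logarithmic form, $0\neq v\in R_{m+1}$ and $v\eta\in R_m$, then
\begin{equation}\label{eqn:log-form}
\delta(v\eta)\geq\bar\delta(v)-2.
\end{equation}

Consider $\Tr:R_{qm+q-1}\to R_m$. For every $i\in\Z$ it maps $H^0(Y,-(qm+q-1)K_Y-qiP)$ into $H^0(Y,-mK_Y-iP)$. The field $\kappa$ is spanned over $\kappa^q$ by polynomials in $k'[\tau]$ of degree less than $q$, and these are sections of $qP$. It follows that
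\[
\delta(\Tr(w))\geq\lfloor\delta(w)/q\rfloor-1\geq\delta(w)/q-2
\]
for all nonzero $w\in R_{qm+q-1}$.

Take $w=v^{q-1}(v\eta)=v^q\eta$. The Cartier operator fixes $\eta$, so $\Tr(w)=v\eta$. Hence
\[
\delta(v\eta)\geq\frac{\delta(v^{q-1})+\delta(v\eta)}{q}-2.
\]
Letting $q\to\infty$ proves \eqref{eqn:log-form}.

\emph{Step 3: an identity implied by log canonicity.} Choose a sufficiently divisible $r$, and a section $\theta\in H^0(Y,-rK_Y-rcP)$ with divisor $r\Theta$. Then $\delta(\theta)\geq rc$.

Suppose that $(S,\Theta|_S)$ is lc. Let $W\to S$ be a log resolution with crepant boundary $\Theta_W$, whose coefficients are at most $1$. At a closed point of $W$, choose regular parameters $x_1,\dots,x_{\dim S}$ whose product vanishes on the support of $\Theta_W$. As $k$ is perfect, we can extend them by units to $x_1,\dots,x_\nu$ so that the $dx_i$ form a local basis of $\Omega_{W/k}$. Let $\eta$ be the corresponding logarithmic form. Near the chosen point, the rational function $\theta\eta^r$ has divisor
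\[
r\Big(\Theta_W-\sum_{i\leq\dim S}\{x_i=0\}\Big)\leq0.
\]

We thus obtain finitely many functions $h_j=\theta\eta_j^r$ such that, at each point of $W$, some $1/h_j$ is regular. Every valuation ring of $\mathcal K$ containing $\kappa$ has a center on $W$, so its maximal ideal cannot contain all the $h_j$. Hence the $h_j$ generate the unit ideal of $\kappa[h_1,h_2,\dots]$. That is, there is a finite identity
\begin{equation}\label{eqn:unit}
1=\sum_{\beta\neq0}\lambda_\beta h^\beta,\qquad\lambda_\beta\in\kappa.
\end{equation}

\emph{Step 4: the contradiction.} Since $-K_S$ is big, we can choose a nonzero $v\in R_m$, with $m$ large, such that all the elements
\[
v\,h^\gamma\quad\text{and}\quad v\,h^\gamma\,\theta\,\eta_j^i
\]
lie in $\bigoplus_{l\geq1}R_l$. Here $0\leq i\leq r$, and $|\gamma|$ is at most the largest $|\beta|$ occurring in \eqref{eqn:unit}. Multiplying by $\theta$ and then applying \eqref{eqn:log-form} $r$ times gives
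\[
\delta(vh^\gamma h_j)\geq\bar\delta(vh^\gamma)+r(c-2).
\]
By induction, $\delta(vh^\beta)\geq\bar\delta(v)+r(c-2)$ for each $\beta$ in \eqref{eqn:unit}. Multiplying \eqref{eqn:unit} by $v$ now gives $\delta(v)\geq\bar\delta(v)+r(c-2)$. This contradicts $\delta(v)\leq\bar\delta(v)<\infty$.
\end{proof}

\section{Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
We work on $X_\Omega$, as in Section 4, and drop the subscript.

\emph{Step 1: the scale.} Let $s=s(L)$. If $s>2n+2$, then Proposition \ref{pro:roots}(1) with $a=1$ shows that $|K_X+L|$ is birational. Hence $s\leq2n+2$. Put
\[
a=\left\lfloor\frac{2n+2}{s}\right\rfloor+1,\qquad b=a+2,\qquad M=bL,\qquad B=K_X+(a+b)L.
\]
Then $as>2n+2$ and $bs\leq2n+2+3s\leq8n+8$. Choose $\sigma<s$ with $a\sigma>2n+2$, and let $U$ be the open set given by Lemma \ref{lem:jets}.

The divisor $2L-K_X$ is big, so we may choose $E_0\in|2L-K_X|_\Q$. Then
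\begin{equation}\label{eqn:classes}
K_X+aL+E_0\sim_\Q M,\qquad B+E_0\sim_\Q2M.
\end{equation}
By Proposition \ref{pro:roots}(1), $K_X+aL$ has a nonzero section, so $B$ is big. By \eqref{eqn:classes},
\begin{equation}\label{eqn:seshadri}
s(B)\leq2bs\leq16n+16.
\end{equation}
Choose also $D_0\in|M|_\Q$, and write $M\sim_\Q A+E$ with $A$ ample and $E\geq0$. Shrink $U$ so that it misses $E_0$, $D_0$ and $E$.

\emph{Step 2: the gap.} Define $\Gamma_t(x)$ and $r(t)$ using $M$. Put $t_i=(17n+18)^{2^i}$. The integers $r(t_0)\leq\dots\leq r(t_{n+1})$ lie between $0$ and $n$. So there is $t=t_i$, with $i\leq n$, such that $r(t)=r(t^2)$. Call this common value $r$.

Fix a generic point $x\in U$, and let $F=F_x$ be as in Lemma \ref{lem:fibration}(1).

\emph{Step 3: $F$ is not a point.} We may assume here that $r<n$. Choose $w\in F\cap U$ lying on no other component of $\Gamma_{t^2}(x)$. Apply Lemma \ref{lem:separation}, and then Proposition \ref{pro:roots}(2) with $j=t-1$. We obtain a subspace $V\subseteq H^0(X,B)$ with two properties:
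\begin{itemize}
\item its members vanish to order at least $t-1-n\geq16n+17$ at every point of $F\cap U$;
\item near $w$, its base locus is exactly $F$.
\end{itemize}
If $r=0$, then Lemma \ref{lem:isolated} gives $s(B)\geq16n+17$, which contradicts \eqref{eqn:seshadri}. So $r\geq1$. By Lemma \ref{lem:fibration}(2), $F$ is the reduced fiber of a fibration.

\emph{Step 4: the restricted volume.} We show that
\begin{equation}\label{eqn:degree}
\vol_{X|F}(M)\leq(5t)^n\leq C(n).
\end{equation}

Let $d=n-r$, and let $(R,\fp)$ be the local ring of $X$ along $F$. It is regular of dimension $d$. By Proposition \ref{pro:roots}(1), there is $g_0\in H^0(X,B)$ that does not vanish on $F$. We use $g_0$ to trivialize $B$ over $R$, and we fix a trivialization of $M$ over $R$.

Suppose first that $d>0$. By Step 3, $V$ generates a $\fp$-primary ideal $\fq$. Choose $\gamma_1,\dots,\gamma_z\in R$ that generate the successive factors of a composition series of $R/\fq$. Since $A$ is ample and $E$ misses $U$, we may multiply them by a unit and assume that they are sections of $cM$, for some fixed $c\geq1$.

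For each $N\geq1$, there is then a chain of ideals from $\fq^N$ up to $R$ of the following kind. Each step adjoins one element $\gamma_i\mu$, where $\mu$ is a monomial of degree less than $N$ in a basis of $V$. Each successive quotient is killed by $\fp$.

Map this chain to $R/\fp^N$, which has length
\[
\ell=\binom{N-1+d}{d}.
\]
We find that $\ell$ of the elements $\gamma_i\mu$ generate the successive factors of a composition series of $R/\fp^N$. After multiplication by powers of $g_0$, they become sections
\[
e_1,\dots,e_\ell\in H^0(X,NB+cM).
\]
If $d=0$, then $R$ is a field and $\ell=1$. In that case we fix $c$ with $H^0(X,cM)\neq0$, and take for $e_1$ any nonzero section of $NB+cM$.

Let $\rho_N=h^0(X|F,NM)$. Choose $h_1,\dots,h_{\rho_N}\in H^0(X,NM)$ whose restrictions to $F$ are linearly independent. Every nontrivial linear combination of the $h_j$ is a unit of $R$. So the $\ell\rho_N$ products $e_ih_j$ are linearly independent modulo $\fp^N$.

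Suppose that $N\geq c$ and
\[
\ell\rho_N>\binom{5tN-1+n}{n}.
\]
Then some nontrivial linear combination of the $e_ih_j$ vanishes to order at least $5tN$ at $x$. Its divisor $G$ has multiplicity less than $N$ along $F$. By \eqref{eqn:classes},
\[
D=\frac{1}{4N}\big(G+NE_0+(N-c)D_0\big)\in|M|_\Q.
\]
We have $\mult_xD\geq5t/4$, while $\mult_yD<1/4$ at a general point $y\in F$. This contradicts $y\in\Gamma_t(x)$.

Therefore $\ell\rho_N\leq\binom{5tN-1+n}{n}$ for all $N\geq c$. Letting $N\to\infty$, we get
\[
\vol_{X|F}(M)\leq\frac{d!\,r!}{n!}(5t)^n\leq(5t)^n,
\]
which proves \eqref{eqn:degree}.

\emph{Step 5: conclusion.} Let $\varphi$ be the map defined by $|K_X+aL|$. By Proposition \ref{pro:roots}(1), it is birational on $F$. For sufficiently divisible $N$, multiplication by the section of $NE_0$ embeds the degree $N$ part of the homogeneous coordinate ring of $\overline{\varphi(F)}$ into a space of dimension $\rho_N$. By \eqref{eqn:degree}, $\deg\overline{\varphi(F)}\leq C(n)$.

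Finally, for $N\gg0$ the divisor $N(b-1)L$ has a nonzero section defined over $k$, by \eqref{eqn:nonvanishing}. This section does not vanish at the generic point $x$. So $h^0(X|F,NL)\leq\rho_N$, and $\vol_{X|F}(L)\leq C(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Take $L=-K_X$. Then $L-K_X$ is big, and $|K_X+L|=|0|$ is not birational. Apply Theorem \ref{thm:adjoint}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:structure}]
In case (2), apply Theorem \ref{thm:adjoint} to $L=K_X$.

In case (1), choose an ample Cartier divisor $A$ such that $K_X+A$ is big. As $K_X$ is not pseudo-effective, there is a largest integer $m\geq1$ for which $L=mK_X+A$ is big. The divisor $L-K_X$ is a convex combination of $L$ and $A$, so it is big. The divisor $K_X+L$ is not big, so $|K_X+L|$ is not birational. Apply Theorem \ref{thm:adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
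We may assume that $\ve\leq1$ is rational. Let $\alpha$ be the constant of Proposition \ref{pro:threshold}. Let $S$ be the generic fiber of $f$, and put $L=\Delta+f^*A$. We may assume that $\Delta|_S\sim_\Q-K_S$ is big, since otherwise $\vol(L)=0$.

A choice of $d+1$ general sections of $A$ gives a finite morphism $Z\to\PP^d$ of degree $A^d$. Let $g:X\to\PP^d$ be its composite with $f$. For sufficiently divisible $m$, the sheaf $\mathcal E_m=g_*\cO_X(mL)$ is torsion free, and
\[
\rank\mathcal E_m=A^d\cdot\dim_{k(Z)}H^0(S,m\Delta|_S).
\]

Since Bertini's theorem is not available, we restrict to the generic line. Let $\mathbf u,\mathbf v$ be two $(d+1)$-tuples of independent variables, and put $k'=k(\mathbf u,\mathbf v)$. Consider the map
\[
\PP^1_{k'}\longrightarrow\PP^d,\qquad\tau\longmapsto[\mathbf u+\tau\mathbf v].
\]
It is a localization of a smooth morphism, and $k'(\tau)$ is purely transcendental over $k(\PP^d)$. So $Y=X\times_{\PP^d}\PP^1_{k'}$ is a normal projective variety over $k'$. Its generic fiber $S'$ over $\PP^1_{k'}$ is a purely transcendental base change of $S$. In particular Proposition \ref{pro:threshold} applies to $S'$ over its field of constants.

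Let $P$ be the fiber of $Y$ over $\infty$, and use the subscript $Y$ for pull-backs from $X$. Then $(f^*A)_Y\sim P$ and $K_Y\sim(K_X)_Y+(d-1)P$. Let $G$ be the pull-back to $Y$ of a member of $|A-N|_\Q$. It does not meet $S'$, and
\[
K_Y+\Delta_Y+G\sim_\Q dP.
\]

Put $\lambda=1+(d+2)/\alpha$. We claim that
\begin{equation}\label{eqn:sections}
h^0(X,mL)\leq\binom{\lfloor\lambda m\rfloor+d}{d}\rank\mathcal E_m.
\end{equation}

Suppose not. The sheaf $\mathcal E_m$ is locally free at the point $[\mathbf u]\in\PP^d(k(\mathbf u))$. So, over $k(\mathbf u)$, it has a nonzero section that vanishes at $[\mathbf u]$ to order at least $j=\lfloor\lambda m\rfloor+1$. The generic line dominates $\PP^d_{k(\mathbf u)}$, so this section remains nonzero on it. By flat base change, $H^0(Y,mL_Y-jP)\neq0$. Hence there is an effective $\Q$-divisor
\[
D\sim_\Q\Delta_Y-(j/m-1)P.
\]
Put $\Theta=(1-\alpha)\Delta_Y+\alpha D+G$. Then $K_Y+\Theta\sim_\Q-cP$, where $c=\alpha(j/m-1)-d>2$. The pair $(S',\Theta|_{S'})$ is lc by Proposition \ref{pro:threshold}, and it is not lc by Proposition \ref{pro:pencil}. This contradiction proves \eqref{eqn:sections}.

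Letting $m\to\infty$ and using the volume bound of Proposition \ref{pro:threshold}, we obtain
\[
\vol(L)\leq\binom nd\lambda^d\,A^d\,\vol(\Delta|_S)\leq2^n\Big(1+\frac{n+2}{\alpha}\Big)^n\frac{4}{\alpha^2}\,A^d.
\]
The last assertion of the theorem follows because $\vol(\Delta)\leq\vol(L)$.
\end{proof}

\end{document}
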